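\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[centertags]{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nv}{\mathbf{n}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\kdots}{,\ldots,}
\DeclareMathOperator{\rank}{rank}

\title[Sharp asymptotic formulas for exponential polynomials]
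{Sharp asymptotic formulas for exponential polynomials and for sums from a multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an exponential polynomial in $r$ variables over a number field $K$. Under natural non-degeneracy conditions, we show that the number of $\nv\in\Zz^r$ for which $F(\nv)$ has height at most $X$ is
$c_0(\log X)^r-(c_1+o(1))(\log X)^{r-1}\log\log X$, with explicit $c_0,c_1$. This solves a problem proposed by Evertse, Gy\H{o}ry, Hajdu, Luca and Remete. If $K$ is totally real, the error term is $O((\log X)^{r-1}\log^*X)$, where $\log^*$ is the iterated logarithm. This is best possible for every $r$, already for sums of elements from a multiplicative group over $\Qq$. In particular, Everest's error term $O((\log X)^{r-1})$ for sums of $S$-units fails for general groups.
\end{abstract}

\maketitle

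\section{Introduction}\label{sec1}

Let $K$ be a number field, $a_1\kdots a_k\in K^*$, and $\Gamma$ a finitely generated subgroup of $(K^*)^k$ of rank $r\geq1$ on which no quotient $x_i/x_j$ $(i\neq j)$ takes only roots of unity as values. Write $H$ for the absolute exponential height. Let $\VV(X)$ be the set of $\xv\in\Gamma$ such that
\[
H(a_1x_1+\cdots+a_kx_k)\leq X
\]
and no non-empty subsum vanishes. When the $x_i$ run independently through a group of $S$-units, the arguments of Everest \cite{everest1,everest} give
\begin{equation}\label{eq:1.1}
|\VV(X)|=c(\Gamma)(\log X)^r+O((\log X)^{r-1});
\end{equation}
see also \cite{ftz}. Evertse, Gy\H{o}ry, Hajdu, Luca and Remete \cite{eghlr} extended \eqref{eq:1.1} to groups in which no two coordinates have identically the same absolute value at a relevant place. For arbitrary $\Gamma$ they obtained the error term
\[
O\big((\log X)^{r-1/(r+4)}(\log\log X)^{2/(r+4)}\big),
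\]
and they proved a similar result for linear recurrence sequences. They proposed the same counting problem for linear combinations of recurrences and, most generally, for exponential polynomials in several variables. Main terms for the number of distinct values were found for certain differences of two recurrences in \cite{tvyz}, and for purely exponential polynomials in \cite{cdrrz}.

We solve the problem for exponential polynomials. The answer has two main terms,
\begin{equation}\label{eq:1.2}
c_0(\log X)^r-c_1(\log X)^{r-1}\log\log X,
\end{equation}
and the error is $o((\log X)^{r-1}\log\log X)$; see Theorem \ref{thm:2.1}. We then look for the true size of the error. Let $\log^*X$ be the number of times the logarithm has to be applied to $X$ to reach a number $\leq1$. Over $\Qq$, and over every totally real field, the error is
\begin{equation}\label{eq:1.3}
O((\log X)^{r-1}\log^*X);
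\end{equation}
see Theorem \ref{thm:2.2}. The factor $\log^*X$ cannot be replaced by a function of smaller order (Theorem \ref{thm:2.3}). So \eqref{eq:1.1} is false for general $\Gamma$, in every rank. We also prove \eqref{eq:1.1} under a weaker hypothesis than in \cite{eghlr}, and in many cases we find the coefficient of $(\log X)^{r-1}$; see Theorems \ref{thm:2.4} and \ref{thm:2.5}.

The proof in \cite{eghlr} bounds the total number of points at which the sum suffers a large cancellation. We show instead that such points repel each other. A point at distance $L$ outside the expected region is counted only if its cancellation is exponential in $L$, and a line contains only boundedly many such points for each order of magnitude of $L$.

Two limitations should be mentioned. We do not prove \eqref{eq:1.3} for all number fields; the missing cases are described after Theorem \ref{thm:2.2}. Also, our upper bounds use the Subspace Theorem through Lemma \ref{lem:3.1}, so they are ineffective as proved here, whereas the result on recurrences in \cite{eghlr} is effective. An effective estimate of the type of Lemma \ref{lem:3.1} appears in the recent preprint \cite{baccetti}; we do not use it.

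The results are stated in Section \ref{sec2}. Section \ref{sec3} contains the repulsion lemmas, and Sections \ref{sec4}--\ref{sec6} contain the proofs of the theorems.

\section{Notation and results}\label{sec2}

Let $K$ have degree $d$. For a place $v$ of $K$, let $d_v$ be the local degree and $|\cdot|_v$ the absolute value extending the ordinary or a $p$-adic one. Put $\|\cdot\|_v:=|\cdot|_v^{d_v/d}$. Put $e_v:=d_v/d$ if $v$ is infinite, and $e_v:=0$ otherwise. Then $h(x):=\log H(x)=\sum_v\log^+\|x\|_v$, and Liouville's inequality $\log\|x\|_v\geq-h(x)$ holds for $x\in K^*$.

For $\al=(\alpha_1\kdots\alpha_r)\in(K^*)^r$ and $\nv\in\Zz^r$, write $\al^{\nv}:=\alpha_1^{n_1}\cdots\alpha_r^{n_r}$. Let $\rank\al$ be the rank of the group generated by $\alpha_1\kdots\alpha_r$. We consider
\begin{equation}\label{eq:2.1}
F(\nv)=\sum_{i=1}^kf_i(\nv)\al_i^{\nv},
\end{equation}
where $\al_i\in(K^*)^r$ and the $f_i\in K[X_1\kdots X_r]$ are non-zero. We assume throughout that
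\begin{align}
\label{eq:2.2}
&\rank(\al_i/\al_j)\geq1\ \text{ for } 1\leq i<j\leq k,\\
\label{eq:2.3}
&\text{for each $\nv\neq\mathbf 0$, some $\al_i^{\nv}$ is not a root of unity.}
\end{align}
Without \eqref{eq:2.3}, the problem would include counting the integer solutions of an arbitrary polynomial inequality.

For $I\subseteq\{1\kdots k\}$, let $F_I$ be the sum of the terms of \eqref{eq:2.1} with $i\in I$. We call $\nv$ \emph{non-degenerate} if $F_I(\nv)\neq0$ for all non-empty $I$. Fix a polyhedral cone $\PP\subseteq\Rr^r$ with non-empty interior, for instance $\Rr^r$ or $\Rr_{\geq0}^r$, and put
\[
N_F(X):=|\{\nv\in\PP\cap\Zz^r:\ \nv\text{ non-degenerate},\ H(F(\nv))\leq X\}|.
\]

Choose a finite set of places $S$, including the infinite ones, such that the coordinates of the $\al_i$ are $S$-units and the coefficients of the $f_i$ are $S$-integers. Put $\al_0:=(1\kdots1)$. For $v\in S$ and $0\leq i\leq k$, let $\ell_{vi}$ be the linear form on $\Rr^r$ with $\ell_{vi}(\nv)=\log\|\al_i^{\nv}\|_v$, and define
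\[
\Phi(\xi):=\sum_{v\in S}\max_{0\leq i\leq k}\ell_{vi}(\xi).
\]
By \eqref{eq:2.3} and the discreteness of the logarithmic embedding of the $S$-units, the $\ell_{vi}$ have no common non-trivial real zero. As $\sum_v\ell_{vi}=0$, it follows that $\Phi(\xi)\asymp|\xi|$.

A \emph{wall} is a hyperplane $\ell_{vi}=\ell_{vj}$, where $0\leq i,j\leq k$ and the two forms are distinct. A \emph{chamber} is a connected component of the complement of the walls. A \emph{$v$-class} is a maximal set of indices $i\geq1$ that have the same form $\ell_{vi}$. For a chamber $\sigma$, let $\ell_{\sigma v}$ be the largest of $\ell_{v0}\kdots\ell_{vk}$ on $\sigma$, and put
\[
I_{\sigma v}:=\{i\geq1:\ \ell_{vi}=\ell_{\sigma v}\},\qquad
\delta_{\sigma v}:=e_v\max_{i\in I_{\sigma v}}\deg f_i,
\]
with $\delta_{\sigma v}:=0$ if $I_{\sigma v}$ is empty. Put $\ell_\sigma:=\sum_v\ell_{\sigma v}$ and $\delta_\sigma:=\sum_v\delta_{\sigma v}$, so that $\Phi=\ell_\sigma$ on $\sigma$. Let $V_\sigma$ be the volume of $\{\xi\in\sigma\cap\PP:\Phi(\xi)\leq1\}$. Finally, define
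\begin{gather*}
c_0:=\sum_\sigma V_\sigma,\qquad c_1:=r\sum_\sigma V_\sigma\delta_\sigma,\\
E_F(X):=N_F(X)-c_0(\log X)^r+c_1(\log X)^{r-1}\log\log X.
\end{gather*}
Implied constants may depend on $K$, $F$, $S$ and $\PP$. Asymptotic formulas refer to $X\to\infty$.

\begin{theorem}\label{thm:2.1}
We have $E_F(X)=o((\log X)^{r-1}\log\log X)$.
\end{theorem}

With $\PP=\Rr_{\geq0}^r$, this covers $b_1u^{(1)}_{n_1}+\cdots+b_ru^{(r)}_{n_r}$, where the $b_i$ are non-zero and the $u^{(i)}$ are non-zero, non-degenerate recurrences without roots of unity among their characteristic roots.

\begin{theorem}\label{thm:2.2}
Assume that for each complex place $v$ and each $v$-class $I$,
\begin{equation}\label{eq:2.4}
|I|=1,\quad\text{or}\quad |I|\leq3\text{ and the $f_i$ $(i\in I)$ are constant.}
\end{equation}
Then $E_F(X)=O((\log X)^{r-1}\log^*X)$. In particular, this holds for every $F$ if $K$ is totally real.
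\end{theorem}

The cases left open are those in which, at some complex place, a class has four or more elements, or has two or three elements and a non-constant coefficient.

The next result shows that Theorem \ref{thm:2.2} is optimal. Its first part determines exactly which simple recurrences have a bounded error term.

\begin{theorem}\label{thm:2.3}
(i) Let $r=1$, $\PP=\Rr_{\geq0}$ and $F(n)=\sum_{i=1}^ka_i\alpha_i^n$ with $a_i\in K^*$. For each place $v$ with $\rho_v:=\max_i\|\alpha_i\|_v>1$, put
\[
\gamma_v:=\inf_{n\geq0}\ \rho_v^{-n}\Big\|\sum_{i:\,\|\alpha_i\|_v=\rho_v}a_i\alpha_i^n\Big\|_v.
\]
If all $\gamma_v$ are positive, then $E_F(X)=O(1)$. Otherwise,
\[
\limsup_{X\to\infty}E_F(X)/\log^*X>0.
\]
(ii) Let $r\geq1$, $\PP=\Rr^r$, and $F(\nv)=(4/3)^{n_1}-(1/3)^{n_1}+p_2^{n_2}+\cdots+p_r^{n_r}$, with distinct primes $p_i\geq5$. Then
\[
\limsup_{X\to\infty}\frac{E_F(X)}{(\log X)^{r-1}\log^*X}>0.
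\]
\end{theorem}

For example, the error term for the integer sequence $(1+2\sqrt{-1})^n+(1-2\sqrt{-1})^n$ has maximal order exactly $\log^*X$.

In the last two theorems the $f_i$ are constants $a_i$, so that $c_1=0$.

\begin{theorem}\label{thm:2.4}
Let the $f_i$ be constant. Assume that $\rank(\al_i/\al_j)\geq2$ whenever $i\neq j$ and $\ell_{vi}=\ell_{vj}\neq0$ for some $v\in S$. Then $E_F(X)=O((\log X)^{r-1})$.
\end{theorem}

The cases of \eqref{eq:1.1} proved in \cite{eghlr} have no such pairs $i,j$.

To describe the next term, consider the triples $(v,i,j)$ with $v\in S$, $0\leq i,j\leq k$ and $\ell_{vi}=\ell_{vj}$. Let $\iota(\nv)$ be the tuple whose $(v,i,j)$-coordinate is $(\al_i/\al_j)^{\nv}\in K_v$. The closure $\GG$ of $\iota(\Zz^r)$ is a compact group; let $\mu$ be its Haar probability measure. Given $\sigma$ and $v$, let $j\geq0$ be the least index with $\ell_{vj}=\ell_{\sigma v}$. For $\xv\in\GG$, put
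\[
Z_{\sigma v}(\xv):=\log\Big\|\sum_{i\in I_{\sigma v}}a_ix_{vij}\Big\|_v,
\]
with $\log^+$ in place of $\log$ if $j=0$. Let $Z_\sigma:=\sum_{v\in S}Z_{\sigma v}$. Its integral is a sum of local Mahler measures over $\GG$.

\begin{theorem}\label{thm:2.5}
Let the $f_i$ be constant and $\PP=\Rr^r$. Assume that $\rank(\al_i/\al_j)\geq2$ for $1\leq i<j\leq k$, and that each $\ell_\sigma$ has three coefficients that are linearly independent over $\Qq$. Then the $Z_\sigma$ are integrable, and
\[
E_F(X)=\Big(-r\sum_\sigma V_\sigma\int_{\GG}Z_\sigma\,d\mu+o(1)\Big)(\log X)^{r-1}.
\]
\end{theorem}

We return to the set $\VV(X)$ of Section \ref{sec1}. After choosing a basis of $\Gamma$ modulo torsion, $|\VV(X)|$ becomes a sum of quantities $N_F(X)$, one for each torsion element of $\Gamma$. Each $F$ has constant coefficients and satisfies \eqref{eq:2.2} and \eqref{eq:2.3}. This gives the following.

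\begin{corollary}\label{cor:2.6}
The error term in the formula for $|\VV(X)|$ is always $o((\log X)^{r-1}\log\log X)$. If $K$ is totally real or $k\leq3$, then
\[
|\VV(X)|=c(\Gamma)(\log X)^r+O((\log X)^{r-1}\log^*X).
\]
For every $r$ there is an example over $\Qq$ in which this $O$ cannot be replaced by $o$.
\end{corollary}

\section{Auxiliary results}\label{sec3}

We begin with three consequences of the Subspace Theorem.

\begin{lemma}\label{lem:3.1}
Let $m\geq1$ and $0<\varepsilon<1$. For $i=1\kdots m$, let $y_i=g_iu_i$, where $g_i$ is an $S$-integer with $h(g_i)\leq G$ and $u_i$ is an $S$-unit with $h(u_i)\leq U$. Suppose that no non-empty subsum of $y:=y_1+\cdots+y_m$ vanishes. Then for $v\in S$,
\[
\log\|y\|_v\geq\max_i\log\|u_i\|_v-\varepsilon U-O_{m,\varepsilon}(G+1).
\]
\end{lemma}

\begin{proof}
Evertse's theorem \cite[Theorem 1]{evertse}, \cite[Theorem 6.1.1]{egybook} says that if $y_0\kdots y_m$ are $S$-integers with sum $0$ and with no vanishing proper subsum, then for every $\eta>0$,
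\[
\prod_{w\in S}\max_i\|y_i\|_w\ll_{m,\eta}\Big(\prod_{w\in S}\prod_i\|y_i\|_w\Big)^{1+\eta}.
\]
Take $y_0=-y$ and $\eta=\varepsilon/m$. Since $0\leq\sum_{w\in S}\max_{i\geq1}\log\|y_i\|_w\leq m(G+U)$, we obtain
\[
\sum_{w\in S}\Big(\max_{i\geq1}\log\|y_i\|_w-\log\|y\|_w\Big)\leq\varepsilon U+O_{m,\varepsilon}(G+1).
\]
The summand at $w$ is at least $-e_w\log m$, so the summand at $v$ obeys a bound of the same form. Now use $\log\|g_i\|_v\geq-G$.
\end{proof}

\begin{lemma}[Schmidt \cite{schmidt}]\label{lem:3.2}
Let $\beta_i\in K^*$ be finitely many numbers, no quotient of two of which is a root of unity, and let the $P_i\in K[t]$ be non-zero. Then the number of $t\in\Zz$ with $\sum_iP_i(t)\beta_i^t=0$ is bounded in terms of $\sum_i(1+\deg P_i)$ only.
\end{lemma}

\begin{lemma}\label{lem:3.3}
Suppose that $\rank(\al_i/\al_j)\geq2$ for all distinct $i,j\in I$, and let $b_i\in K$ $(i\in I)$ be not all zero. Then a cube of side $L\geq1$ contains $O(L^{r-2})$ solutions $\nv\in\Zz^r$ of $\sum_{i\in I}b_i\al_i^{\nv}=0$, uniformly in the $b_i$ and the cube.
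\end{lemma}

\begin{proof}
We argue as in \cite[Section 3]{eghlr}. By \cite{ess}, an equation $b'_1x_1+\cdots+b'_mx_m=1$ has $O_{m,r}(1)$ solutions without vanishing subsums in any subgroup of $(K^*)^m$ of rank at most $r$. Apply this to a minimal vanishing subsum of the terms with $b_i\neq0$. It follows that for some $i\neq j$, the number $(\al_i/\al_j)^{\nv}$ takes one of $O(1)$ values. Each value confines $\nv$ to a coset of a lattice of rank at most $r-2$.
\end{proof}

Let $f_i^*$ be the homogeneous part of $f_i$ of highest degree. We fix $\wv\in\Zz^r$ such that all $f_i^*(\wv)$ and all $\ell_\sigma(\wv)$ are non-zero, and such that no quotient of two of the numbers $\beta_i:=\al_i^{\wv}$ $(1\leq i\leq k)$ is a root of unity. By \eqref{eq:2.2}, these conditions exclude only a proper Zariski closed set.

A \emph{line} is a set $\nv+\Zz\wv$ with $\nv\in\Zz^r$. A cube of side $L\geq1$ meets $O(L^{r-1})$ lines. On a line we have
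\begin{equation}\label{eq:3.1}
F_I(\nv+t\wv)=\sum_{i\in I}P_i(t)\beta_i^t,\qquad P_i(t):=\al_i^{\nv}f_i(\nv+t\wv).
\end{equation}
The polynomial $f_i(\nv+t\wv)$ has leading coefficient $f_i^*(\wv)\neq0$. So by Lemma \ref{lem:3.2}, every line contains $O(1)$ degenerate points.

Write $\|P\|_v$ for the maximum of $\|\cdot\|_v$ over the coefficients of $P\in K[t]$. Put $R_{vi}(\nv):=\|f_i(\nv+t\wv)\|_v$; then $R_{vi}(\nv)\gg1$. For non-empty $I$, we measure the cancellation in $F_I(\nv)$ by
\[
\lambda_{vI}(\nv):=\log\max_{i\in I}\big(R_{vi}(\nv)\|\al_i^{\nv}\|_v\big)-\log\|F_I(\nv)\|_v\in\Rr\cup\{\infty\}.
\]

The first repulsion lemma holds without further hypotheses. It has to be uniform in the line. To achieve this we eliminate the coefficients with a determinant and treat the determinant as a sum of $S$-units, a device used for unit equations in \cite{egst}.

\begin{lemma}\label{lem:3.4}
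There is a constant $C_1$ with the following property. Let $\varepsilon>0$, and let $W$ be sufficiently large in terms of $\varepsilon$. Then for all $v\in S$, all non-empty $I$ and all $\nv\in\Zz^r$, at most $C_1$ integers $t\in[0,W]$ satisfy $\lambda_{vI}(\nv+t\wv)\geq\varepsilon W$.
\end{lemma}

\begin{proof}
Let $\UU$ be the $K$-vector space with basis $t^s\beta_i^t$ $(i\in I,\ 0\leq s\leq\deg f_i)$, and let $m$ be its dimension. By Lemma \ref{lem:3.2}, there is $Z$ such that each non-zero element of $\UU$ has at most $Z$ integer zeros. By induction on the number of variables, a non-zero element of $\UU^{\otimes m}$ has at most $mZ|\TT|^{m-1}$ zeros in $\TT^m$, for any finite set $\TT\subset\Zz$.

Let $\Delta(\tv)$ be the determinant of the values of the $m$ basis functions at $t_1\kdots t_m$. Laplace expansion gives
\begin{equation}\label{eq:3.2}
\Delta(\tv)=\sum_\pi Q_\pi(\tv)B_\pi(\tv),\qquad B_\pi(\tv):=\prod_{l=1}^m\beta_{\pi(l)}^{t_l}.
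\end{equation}
Here $\pi$ runs through the maps $\{1\kdots m\}\to I$ that take each value $i$ exactly $1+\deg f_i$ times. Up to sign, $Q_\pi$ is the product of the $t_{l'}-t_l$ with $l<l'$ and $\pi(l)=\pi(l')$. Each non-empty subsum of \eqref{eq:3.2} is a non-zero element of $\UU^{\otimes m}$. Hence, if $|\TT|>2^{m!}mZ$, there is $\tv\in\TT^m$ at which no such subsum vanishes.

Let $G(t)$ be the function \eqref{eq:3.1}, and suppose that more than $k2^{m!}mZ$ integers satisfy the inequality of the lemma. Shifting the variable by at most $W$ multiplies $\|P_i\|_v$ by at most $W^{O(1)}$. So there are an index $i\in I$ and a set $\TT\subset[0,W]$ with $|\TT|>2^{m!}mZ$ such that
\begin{equation}\label{eq:3.3}
\|G(t)\|_v\leq e^{-\varepsilon W}W^{O(1)}\|P_i\|_v\|\beta_i\|_v^t\quad\text{for }t\in\TT.
\end{equation}
Choose $\tv\in\TT^m$ as above, and put $\Theta:=\max_\pi\log\|B_\pi(\tv)\|_v$. Lemma \ref{lem:3.1} yields
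\[
\log\|\Delta(\tv)\|_v\geq\Theta-\tfrac12\varepsilon W-O_\varepsilon(\log W).
\]
Let $b$ be a coefficient of $P_i$ with $\|b\|_v=\|P_i\|_v$. By Cramer's rule, $b\Delta(\tv)=\sum_l\pm G(t_l)\Delta_l$, where the minor $\Delta_l$ omits $t_l$ and the basis function belonging to $b$. Each term in the expansion of $\beta_i^{t_l}\Delta_l$ is some $B_\pi(\tv)$ times a rational integer of size at most $W^{O(1)}$. Hence \eqref{eq:3.3} gives
\[
\log\|\Delta(\tv)\|_v\leq\Theta-\varepsilon W+O(\log W).
\]
The two bounds are incompatible for large $W$.
\end{proof}

Under \eqref{eq:2.4}, the repulsion is exponential. At the finite places we use Skolem's $p$-adic method. At the complex places we use the familiar reduction of three terms of fixed modulus to two, as in \cite{mst}.

\begin{lemma}\label{lem:3.5}
Assume \eqref{eq:2.4}. There are $C_2,c>0$ with the following property. Let $v\in S$, let $I$ be a $v$-class, let $\nv\in\Zz^r$, and put $\lambda(t):=\lambda_{vI}(\nv+t\wv)$. Then the integers $t$ with $\lambda(t)\geq C_2$ can be divided into at most $C_2$ sets, such that any distinct $t,t'$ in the same set satisfy
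\[
|t-t'|\geq\exp\big(c\min(\lambda(t),\lambda(t'))\big).
\]
\end{lemma}

\begin{proof}
Fix $j\in I$ and put $\omega_i:=\beta_i/\beta_j$, so that $|\omega_i|_v=1$ for $i\in I$. Write $\lambda:=\min(\lambda(t),\lambda(t'))$.

\emph{Let $v$ lie above a prime $p$.} Choose $M\geq1$ such that $|\omega_i^M-1|_v<p^{-1/(p-1)}$ for $i\in I$. For $0\leq a<M$, the power series
\[
g(z):=\sum_{i\in I}P_i(a+Mz)\,\omega_i^a\exp(z\log\omega_i^M)
\]
has coefficients in $K_v$ that tend to $0$. Let $|g|_v$ be the maximum of their absolute values. The numbers $\log\omega_i^M$ are distinct, so $(P_i)\mapsto g$ is an injective linear map on the finite-dimensional space of tuples over $K_v$ with $\deg P_i\leq\deg f_i$. Therefore $|g|_v\asymp\max_i|P_i|_v$. Moreover, there is $J$, independent of the tuple, such that all coefficients of $g\neq0$ of index greater than $J$ have absolute value less than $|g|_v$. By the Weierstrass preparation theorem,
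\[
|g(z)|_v=|g|_v\prod_{s=1}^{J'}|z-z_s|_v\quad\text{for }z\in\Zz,
\]
with $J'\leq J$ and $z_s\in\overline{K_v}$.

Integer shifts do not change $\|P_i\|_v$. So if $t=a+Mz$ and $\lambda(t)\geq C_2$, then $|g(z)|_v\ll e^{-\lambda(t)}|g|_v$. For large $C_2$ and small $c$, this gives $|z-z_s|_v\leq e^{-c\lambda(t)}$ for some $s$. We sort the $t$ according to the pair $(a,s)$. If $t=a+Mz$ and $t'=a+Mz'$ belong to the same pair, then $|z-z'|_v\leq e^{-c\lambda}$. As $z-z'$ is a non-zero integer, $|t-t'|\geq e^{c\lambda}$.

\emph{Let $v$ be infinite and $I=\{j\}$.} By \eqref{eq:2.2}, all classes at real places are of this kind. If $t$ has distance at least $1$ from the complex zeros of $P_j$, then all Taylor coefficients of $P_j$ at $t$ are $O(|P_j(t)|_v)$, and so $\lambda(t)=O(1)$. Hence only $O(1)$ integers have $\lambda(t)\geq C_2$. We put each in a set of its own.

\emph{Let $v$ be complex and $|I|\in\{2,3\}$.} Dividing \eqref{eq:3.1} by its $j$-th term gives $1+x(t)+y(t)$, where $y=0$ if $|I|=2$. The moduli $|x(t)|$ and $|y(t)|$ depend neither on $t$ nor on $\nv$. We have
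\[
1+|x(t)|^2+2\operatorname{Re}x(t)=|1+x(t)|^2=|y(t)|^2+O(e^{-\lambda(t)}).
\]
We sort the $t$ according to the sign of $\operatorname{Im}x(t)$. For $t,t'$ in the same set, the real parts of $x(t)$ and $x(t')$ differ by $O(e^{-\lambda})$, and so do the squares of their imaginary parts. Hence $|x(t)-x(t')|\ll e^{-\lambda/2}$. This means that $|\omega_i^{t-t'}-1|_v\ll e^{-\lambda/2}$ for some $i\neq j$. Since $\omega_i$ is not a root of unity, the theory of logarithmic forms \cite{bw} gives $|\omega_i^q-1|_v\geq(2|q|)^{-C}$ for all integers $q\neq0$, with a constant $C$. The assertion follows.
\end{proof}

\begin{lemma}\label{lem:3.6}
Let the $f_i$ be constant, and let $I$ be a $v$-class with $\rank(\al_i/\al_j)\geq2$ for all distinct $i,j\in I$. Let $\kappa>0$. For $L$ large in terms of $\kappa$, a cube of side $L$ contains $O_\kappa(L^{r-2})$ points with $\lambda_{vI}\geq\kappa L$.
\end{lemma}

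\begin{proof}
It suffices to treat a cube of side $\eta L$, with $\eta>0$ small in terms of $\kappa$. Fix $j\in I$ and a lattice point $\nv_0$ in this cube. To each point $\nv$ in question attach the vector $((\al_i/\al_j)^{\nv-\nv_0})_{i\in I}$. Its entries have absolute value $1$ at $v$. A single linear form, whose largest coefficient at $v$ is $1$, takes values with $\|\cdot\|_v\leq e^{-\kappa L}$ at all these vectors. By Cramer's rule, the determinant $\Delta$ of any $|I|$ of them satisfies $\|\Delta\|_v\ll e^{-\kappa L}$. On the other hand, $h(\Delta)\ll\eta L+1$. So $\Delta=0$ by Liouville's inequality. Thus the vectors lie in a proper subspace of $K^I$, and Lemma \ref{lem:3.3} applies.
\end{proof}

For the lower bounds we need a weak quantitative form of Kronecker's theorem. The proof is the classical argument with a positive kernel.

\begin{lemma}\label{lem:3.7}
Let $\om\in(K^*)^m$ with $|\omega_i|_v=1$ for all $i$, and let $\zv$ lie in the closure of $\{(\omega_1^n\kdots\omega_m^n):n\geq0\}$ in $K_v^m$. For every sufficiently small $\eta>0$ there is an integer $n$ with
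\[
\eta^{-1}\leq n\leq\exp(\eta^{-4}),\qquad\max_i|\omega_i^n-z_i|_v\leq\eta.
\]
\end{lemma}

\begin{proof}
If $v$ is finite, the second condition is solvable and is periodic in $n$ with period at most $\eta^{-O(1)}$. This suffices.

If $v$ is infinite, put $M:=\lceil\eta^{-3}\rceil$. On the unit torus, consider
\[
\varphi(\xv):=\prod_{i=1}^m\Big|\frac{1+\overline{z_i}x_i}{2}\Big|^{2M}=\sum_{\mv}b_{\mv}\zv^{-\mv}\xv^{\mv}.
\]
The $b_{\mv}$ are non-negative with sum $1$, and $b_{\mathbf0}\geq(2M+1)^{-m}$. If $\om^{\mv}=1$ then $\zv^{\mv}=1$. For the other $\mv$ that occur, Liouville's inequality gives $|\om^{\mv}-1|_v\geq e^{-O(M)}$. Put $Q:=\lfloor\frac12\exp(\eta^{-4})\rfloor$. For small $\eta$, the mean of $\varphi(\omega_1^n\kdots\omega_m^n)$ over $Q\leq n<2Q$ is at least
\[
(2M+1)^{-m}-e^{O(M)}/Q>(1-\eta^2/4)^M.
\]
But $\varphi(\xv)\leq(1-\eta^2/4)^M$ as soon as $|x_i-z_i|>\eta$ for some $i$.
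\end{proof}

\section{Proofs of Theorems \ref{thm:2.1} and \ref{thm:2.2}}\label{sec4}

From now on $T:=\log X$ is large. Assign each point of a wall to one of the chambers in whose closure it lies. For $\nv$ in or assigned to $\sigma$, put
\[
\tau(\nv):=\ell_\sigma(\nv)+\delta_\sigma\log T-T.
\]
This is the amount by which $h(F(\nv))$ would exceed $T$ in the absence of cancellation. Put $\kappa:=1/(3|S|)$, and let $L_0$ be a large constant. For the pairs $(\sigma,v)$ with $\ell_{\sigma v}\neq0$ or $\delta_{\sigma v}\neq0$, the set $I_{\sigma v}$ is a $v$-class, and we define
\[
\YY_{\sigma v}:=\{\nv\in\sigma\cap\Zz^r:\ L_0\leq\tau(\nv)\leq T,\ \lambda_{vI_{\sigma v}}(\nv)\geq\kappa\tau(\nv)\}.
\]

\begin{lemma}\label{lem:4.1}
Let $\XX$ be the set of $\nv$ counted by $N_F(X)$ for which $\tau(\nv)\geq L_0$.

(i) We have $E_F(X)=|\XX|+O(T^{r-1})$.

(ii) All but $O(T^{r-1})$ points of $\XX$ lie in one of the sets $\YY_{\sigma v}$. If the $f_i$ are constant, this holds with $o(T^{r-1})$ exceptions.
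\end{lemma}

\begin{proof}
Since $F(\nv)$ is an $S$-integer, $h(F(\nv))=\sum_{v\in S}\log^+\|F(\nv)\|_v$. Hence $h(F(\nv))\leq\Phi(\nv)+O(\log(2+|\nv|))$. For non-degenerate $\nv$, Lemma \ref{lem:3.1} gives $h(F(\nv))\geq(1-o(1))\Phi(\nv)$ as $|\nv|\to\infty$. So uniformly on $\XX$,
\begin{equation}\label{eq:4.1}
\tau(\nv)=o(T),\qquad|\nv|\asymp T.
\end{equation}
Let $\rho(\xi)$ be the distance from $\xi$ to the union of the walls. For $1\leq L=o(T)$,
\begin{equation}\label{eq:4.2}
\begin{array}{l}
\text{the $\xi$ with $\Phi(\xi)=T+O(L)$ and $\rho(\xi)\ll L$ can be covered}\\
\text{by $O((T/L)^{r-2})$ cubes of side $L$.}
\end{array}
\end{equation}
Indeed, by projecting onto the wall and rescaling, we see that such a point is within $O(L)$ of the intersection of a wall with $\{\Phi=T\}$. This intersection is a dilate of a fixed polyhedral set of dimension $r-2$, and is empty if $r=1$.

Finally, there is a constant $A$ such that if $\nv\in\sigma$, $\Phi(\nv)\leq2T$, $u\geq0$ and $\rho(\nv)>A(u+\log T)$, then
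\begin{equation}\label{eq:4.3}
\log\|F(\nv)-F_{I_{\sigma v}}(\nv)\|_v\leq\ell_{\sigma v}(\nv)-u\quad\text{for }v\in S.
\end{equation}
This holds because $\ell_{\sigma v}(\nv)-\ell_{vi}(\nv)\gg\rho(\nv)$ for the indices $i\geq1$ outside $I_{\sigma v}$.

(i) We count lattice points in a dilated polytope, one chamber at a time. For either sign, the number of $\nv\in\PP\cap\Zz^r$ with $\tau(\nv)<\pm L_0$ is
\[
\sum_\sigma V_\sigma(T-\delta_\sigma\log T)^r+O(T^{r-1})=c_0T^r-c_1T^{r-1}\log T+O(T^{r-1}).
\]
It remains to show that all but $O(T^{r-1})$ of the points with $\tau(\nv)<-L_0$ are counted by $N_F(X)$. They lie on $O(T^{r-1})$ lines, so $O(T^{r-1})$ of them are degenerate. If $\rho(\nv)>A\log T$, then \eqref{eq:4.3} gives $h(F(\nv))\leq T+\tau(\nv)+O(1)\leq T$. So a point with $\tau(\nv)<-L_0$ and $h(F(\nv))>T$ has $\rho(\nv)\leq A\log T$ and $\Phi(\nv)=T+O(\log T)$. By \eqref{eq:4.2}, there are $O(T^{r-2}\log^2T)$ such points.

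(ii) We split $\XX$ into three parts, writing $\tau=\tau(\nv)$.

\emph{Points near a wall.} These are the points with $\rho(\nv)\leq A(\tau+\log T)$. Let $A'$ be a large constant. By \eqref{eq:4.2}, $O(T^{r-2}\log^2T)$ of them have $\tau\leq A'\log T$. Consider those with $L\leq\tau\leq2L$, where $L\geq A'\log T$. Since $R_{vi}\gg1$, they satisfy
\[
\sum_{v\in S}\log^+\max_{1\leq i\leq k}\big(R_{vi}(\nv)\|\al_i^{\nv}\|_v\big)-h(F(\nv))\geq\Phi(\nv)-T-O(1)\geq L/2.
\]
Hence $\lambda_{vI}(\nv)\geq\kappa L$ for some $v$, with $I=\{1\kdots k\}$. By Lemma \ref{lem:3.4}, a cube of side $L$ contains $O(L^{r-1})$ such points. By \eqref{eq:4.2}, there are $O(T^{r-2}L)$ in all. Summing over dyadic $L$ and using \eqref{eq:4.1}, we find that this part has $o(T^{r-1})$ points.

\emph{Points where a coefficient is small.} These are the remaining points with
\begin{equation}\label{eq:4.4}
R_{vi}(\nv)<T^{e_v\deg f_i}e^{-\kappa\tau}\quad\text{for some }v,i.
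\end{equation}
As $R_{vi}\gg1$ and $L_0$ is large, $v$ is infinite, $f_i$ is non-constant, and $\tau\ll\log T$. Fix $\sigma,v,i$, and suppose that $L\leq\tau<L+1$. We have $\|f_i(\nv)\|_v\leq R_{vi}(\nv)$. So each $\xi$ in the unit cube centred at $\nv$ satisfies
\[
\ell_\sigma(\xi)=T+L-\delta_\sigma\log T+O(1),\qquad
|f_i^*(\xi/\ell_\sigma(\xi))|_v\ll e^{-\kappa L}+T^{-1}\ll e^{-c'L},
\]
with a constant $c'>0$. Being homogeneous, $f_i^*$ does not vanish identically on the hyperplane $\ell_\sigma=1$. In a bounded region, the set where a fixed non-zero polynomial has modulus at most $\eta$ has measure $O(\eta^\theta)$ for some $\theta>0$. Slicing by the hyperplanes on which $\ell_\sigma$ is constant, we see that these unit cubes have total volume $O(T^{r-1}e^{-c'\theta L})$. Summing over integers $L$, this part has $O(T^{r-1})$ points. It is empty if the $f_i$ are constant.

\emph{All other points.} Let $\nv\in\sigma$ be such a point, and put $\Lambda_v:=\ell_{\sigma v}(\nv)+\delta_{\sigma v}\log T$. Then $\sum_v\Lambda_v=T+\tau$, while $h(F(\nv))\leq T$. So there is $v\in S$ with
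\[
\log^+\|F(\nv)\|_v\leq\Lambda_v-3\kappa\tau.
\]
In particular $\Lambda_v>0$, so $\YY_{\sigma v}$ is defined. Put $I:=I_{\sigma v}$. By \eqref{eq:4.3} with $u=\tau$,
\[
\log\|F_I(\nv)\|_v\leq\Lambda_v-3\kappa\tau+\log2.
\]
Since \eqref{eq:4.4} fails, $\log\max_{i\in I}R_{vi}(\nv)\|\al_i^{\nv}\|_v\geq\Lambda_v-\kappa\tau$. Therefore $\lambda_{vI}(\nv)\geq2\kappa\tau-\log2\geq\kappa\tau$, that is, $\nv\in\YY_{\sigma v}$.
\end{proof}

Each set $\YY_{\sigma v}$ meets $O(T^{r-1})$ lines. On the part of a line that lies in $\sigma$, the function $\tau(\nv+t\wv)$ is affine in $t$, with the fixed non-zero slope $\ell_\sigma(\wv)$. It remains to bound the number of points of $\YY_{\sigma v}$ on one line.

\begin{proof}[Proof of Theorem \ref{thm:2.1}]
Fix $B\geq2$. The points of $\YY_{\sigma v}$ on a line with $L\leq\tau\leq BL$ have their parameters $t$ in an interval of length $W\asymp BL$. They satisfy $\lambda_{vI_{\sigma v}}\geq\kappa L\gg W/B$. By Lemma \ref{lem:3.4}, there are at most $C_1$ of them once $L$ is large in terms of $B$. So the line contains at most $C_1\log T/\log B+O_B(1)$ points of $\YY_{\sigma v}$. As $C_1$ is independent of $B$, Lemma \ref{lem:4.1} gives
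\[
\limsup_{X\to\infty}\frac{|E_F(X)|}{T^{r-1}\log T}\ll\frac1{\log B}.
\]
Now let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2.2}]
Discard the $O(1)$ points of $\YY_{\sigma v}$ on the line for which $\tau$ is below a large constant. Divide the others into at most $C_2$ sets by Lemma \ref{lem:3.5}. Let $\tau_1<\tau_2<\cdots$ be the values of $\tau$ on one of these sets. Then
\[
\tau_{l+1}-\tau_l\geq|\ell_\sigma(\wv)|\exp(c\kappa\tau_l).
\]
Since $\tau_1$ is large, this implies $\tau_{l+2}\geq\exp\tau_l$. All $\tau_l$ are at most $T$, so there are $O(\log^*X)$ of them. The theorem follows from Lemma \ref{lem:4.1}.
\end{proof}

\section{Proof of Theorem \ref{thm:2.3}}\label{sec5}

(i) Here $c_0=1/\Phi(1)$ and $c_1=0$, and only the chamber $\sigma=\Rr_{>0}$ matters. If all $\gamma_v$ are positive, then the functions $\lambda_{vI_{\sigma v}}$ in the definition of $\YY_{\sigma v}$ are bounded above. So $|\YY_{\sigma v}|=O(1)$, and Lemma \ref{lem:4.1} gives $E_F(X)=O(1)$.

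Suppose that $\gamma_v=0$. Let $I:=\{i:\|\alpha_i\|_v=\rho_v\}$, fix $j\in I$, and put $\omega_i:=\alpha_i/\alpha_j$. By compactness, the closure of $\{(\omega_i^n)_{i\in I}:n\geq0\}$ contains a point $\zv$ with $\sum_{i\in I}a_iz_i=0$. Put $\eta(n):=\max_{i\in I}|\omega_i^n-z_i|_v$. We have $\rho_v>1$, and $\|\alpha_i\|_v<\rho_v$ for $i\notin I$. Estimating trivially at the other places, we get
\begin{equation}\label{eq:5.1}
h(F(n))\leq n\Phi(1)+\frac1d\log\max(\eta(n),e^{-c'n})+O(1)\quad\text{for }n\geq0,
\end{equation}
with a constant $c'>0$.

Let $B$ be a large constant. We define integers $1=t_1<t_2<\cdots$ recursively, writing $\eta_l:=e^{-Bt_l}$. Given $t_l$, apply Lemma \ref{lem:3.7} with the point $(1\kdots1)$ to choose $t_{l+1}$ such that
\[
0<t_{l+1}-t_l\leq\exp(\eta_l^{-4}),\qquad\max_{i\in I}|\omega_i^{t_{l+1}-t_l}-1|_v\leq\eta_l.
\]
Given $m$, apply the same lemma with the point $\zv$ to choose $N$ such that
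\[
\eta_m^{-1}\leq N+t_m\leq\exp(\eta_m^{-4}),\qquad\eta(N+t_m)\leq\eta_m.
\]
For $l\leq m$ we then have $\eta(N+t_l)\leq\eta_l+\cdots+\eta_m\leq2\eta_l$. Also $e^{-c'N}\leq\eta_m$, because $N\geq e^{Bt_m}-t_m$ and $B$ is large. By \eqref{eq:5.1},
\begin{equation}\label{eq:5.2}
h(F(N+t_l))\leq N\Phi(1)+(\Phi(1)-B/d)t_l+O(1)\leq N\Phi(1)
\end{equation}
for $l=1\kdots m$. Each step of the construction costs a bounded number of exponentiations, so $\log^*N\ll m$. Moreover, $N\to\infty$ with $m$.

Take $\log X=N\Phi(1)$. By \eqref{eq:5.1}, all $n$ with $0\leq n\leq N-O(1)$ have $H(F(n))\leq X$. By \eqref{eq:5.2}, so do $m$ integers greater than $N$. Only $O(1)$ integers are degenerate. Hence $E_F(X)\geq m-O(1)\gg\log^*X$ for large $m$.

(ii) The sequence $u_n:=(4^n-1)/3^n$ has $\Phi(1)=\log4$ and $\gamma_3=0$. Let $m,N,t_l$ be as in (i) for this sequence, so that $H(u_{N+t_l})\leq4^N$. Put $X:=2r\cdot4^N$, and consider the points with
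\[
n_1\in\{N+t_1\kdots N+t_m\},\qquad1\leq p_i^{n_i}\leq(4/3)^N\quad(i=2\kdots r).
\]
There are $\gg mT^{r-1}$ of them. They are non-degenerate, because the only negative term of $F(\nv)$ is smaller in modulus than every other term. The number $F(\nv)$ has the same denominator as $u_{n_1}$, and $1\leq u_{n_1}\leq F(\nv)\leq2ru_{n_1}$. Hence $H(F(\nv))\leq X$.

Now let $\Phi$ refer to $F$. The points above have $\Phi(\nv)\geq n_1\log4>T-\log2r$. For a large constant $C$, the non-degenerate points with $\Phi(\nv)\leq T-C$ are also counted by $N_F(X)$, and they number $c_0T^r+O(T^{r-1})$. Therefore $E_F(X)\gg mT^{r-1}\gg T^{r-1}\log^*X$ for large $m$.\qed

\section{Proofs of Theorems \ref{thm:2.4} and \ref{thm:2.5}}\label{sec6}

In this section the $f_i$ are constant, so $\tau=\Phi-T$.

\begin{proof}[Proof of Theorem \ref{thm:2.4}]
The set $\YY_{\sigma v}$ is now defined only if $\ell_{\sigma v}\neq0$, so Lemma \ref{lem:3.6} applies to $I_{\sigma v}$. For $L\leq T$, the region $L\leq\tau\leq2L$ can be covered by $O((T/L)^{r-1})$ cubes of side $L$. It therefore contains $O(T^{r-1}/L)$ points of $\YY_{\sigma v}$. Summing over dyadic ranges and using Lemma \ref{lem:4.1}(ii), we get
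\begin{equation}\label{eq:6.1}
|\{\nv\in\XX:\ \tau(\nv)\geq L\}|\ll T^{r-1}/L+o(T^{r-1})\quad\text{for }L\geq L_0.
\end{equation}
Take $L=L_0$ and apply Lemma \ref{lem:4.1}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2.5}]
We use equidistribution near the boundary of the polytope, in the spirit of the second-order terms in \cite{evgy}.

Fix a chamber $\sigma$. We first show that the points $(\ell_\sigma(\nv),\iota(\nv))$, $\nv\in\Zz^r$, are dense in $\Rr\times\GG$. Otherwise there are $\theta\in\Rr$ and a character $\psi$ of $\GG$, not both trivial, such that
\[
\exp(\sqrt{-1}\,\theta\ell_\sigma(\nv))=\psi(\iota(\nv))\quad\text{for all }\nv\in\Zz^r.
\]
Since $\iota(\Zz^r)$ is dense in $\GG$, we have $\theta\neq0$. Extend $\psi$ to the ambient product of the groups $\{x\in K_v:|x|_v=1\}$. It has finite order on the factors at finite and real places, and is a power map on the factors at complex places. So $\psi(\iota(\nv))$ is algebraic. Thus $e^y$ and $e^{\sqrt{-1}\theta y}$ are algebraic for every coefficient $y$ of $\ell_\sigma$. This contradicts the six exponentials theorem \cite[Chapter II]{lang}, which says that if $x_1,x_2$ are linearly independent over $\Qq$, and so are $y_1,y_2,y_3$, then some $e^{x_iy_j}$ is transcendental.

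Let $\nu_T$ be the measure on $\Rr\times\GG$ that puts mass $T^{1-r}$ at $(\ell_\sigma(\nv)-T,\iota(\nv))$ for each $\nv\in\sigma\cap\Zz^r$. For fixed $a<b$ and large $T$, counting lattice points gives
\begin{equation}\label{eq:6.2}
\nu_T([a,b]\times\GG)=rV_\sigma(b-a)+O(1),
\end{equation}
with an implied constant independent of $a,b$. By \eqref{eq:4.2}, translation by a fixed $\mv\in\Zz^r$ moves only $O(T^{r-2})$ points with bounded $\tau$ into or out of $\sigma$. So each vague limit of the $\nu_T$ is invariant under all $(\ell_\sigma(\mv),\iota(\mv))$, and hence under all translations. By \eqref{eq:6.2}, it follows that $\nu_T\to rV_\sigma\,dx\,d\mu$.

For $\nv\in\sigma$ with $\rho(\nv)\to\infty$, the terms outside $I_{\sigma v}$ are negligible at each $v$. Hence
\[
\exp\big(h(F(\nv))-\ell_\sigma(\nv)\big)=\exp Z_\sigma(\iota(\nv))+o(1).
\]
The function $\exp Z_\sigma$ is continuous, and the set of $(x,\xv)$ with $\exp Z_\sigma(\xv)=e^{-x}$ has measure zero. Let $L\geq L_0$ be an upper bound for $h(F(\nv))-\Phi(\nv)$ and for all $Z_\sigma$. Among the $\nv\in\sigma$ with $|\tau(\nv)|\leq L$, the number with $h(F(\nv))\leq T$ minus the number with $\Phi(\nv)\leq T$ is therefore
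\[
T^{r-1}\Big(rV_\sigma\int_{\GG}\min(-Z_\sigma,L)\,d\mu+o(1)\Big).
\]
The points with $\tau(\nv)<-L$ satisfy both inequalities. The points on walls with $|\tau(\nv)|\leq L$ number $O(T^{r-2})$ by \eqref{eq:4.2}, and so do the degenerate points with $|\nv|\ll T$, by Lemma \ref{lem:3.3}. Write $M(T):=|\{\nv\in\Zz^r:\Phi(\nv)\leq T\}|$. Using \eqref{eq:6.1}, we obtain
\[
\frac{N_F(X)-M(T)}{T^{r-1}}=r\sum_\sigma V_\sigma\int_{\GG}\min(-Z_\sigma,L)\,d\mu+O(1/L)+o(1).
\]
The left-hand side is bounded, by Theorem \ref{thm:2.4}. Letting $L\to\infty$, monotone convergence shows that the $Z_\sigma$ are integrable and that the left-hand side tends to $-r\sum_\sigma V_\sigma\int Z_\sigma\,d\mu$.

It remains to prove that $M(T)=c_0T^r+o(T^{r-1})$. For fixed $\uv\in[-\frac12,\frac12]^r$, the convergence of the $\nu_T$ gives
\[
|\{\nv\in\Zz^r:\Phi(\nv+\uv)\leq T\}|-M(T)=-T^{r-1}\Big(r\sum_\sigma V_\sigma\ell_\sigma(\uv)+o(1)\Big).
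\]
The left-hand side is $O(T^{r-1})$ uniformly in $\uv$, and its integral over $\uv$ is $c_0T^r-M(T)$. Each $\ell_\sigma$ has integral $0$ over the cube. The claim follows by dominated convergence.
\end{proof}

\end{document}
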